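# Active Soft-Impact Oscillator: Exact Global Stability Threshold and an Inverse-Square Stiffness Law for Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The active soft-impact oscillator describes a walking droplet in a harmonic well with a compliant wall. Its rest state has been analyzed linearly, and its chaotic motion has been observed in simulations. We construct a Lyapunov function showing that the linear stability boundary is exactly the boundary of global stability. The construction works in any dimension and for any positive-definite waveform with finite curvature, including the Bessel waveform. Just above the boundary, the oscillator is governed by the number $\Theta=A^2(x_g^2-x_{\rm wall}^2)$, where $A$ is the wall stiffness and $x_g$ is the grazing position. If $\Theta$ is negative or small, one limit cycle attracts almost every trajectory. If $\Theta$ is large, there is a topological horseshoe. Hence the least distance from the stability boundary at which a wall can produce chaos is of exact order $A^{-2}$. We also find the period-doubling value of $\Theta$ in closed form.

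## I. Introduction

A drop bouncing on a vibrated bath can be driven horizontally by the waves left by its earlier bounces [1]. The stroboscopic model of Oza, Rosales and Bush [2] describes this wave–particle entity (WPE) by an equation with memory. For a sinusoidal waveform in one dimension, it reduces to a Lorenz-like system [3,4].

For confined droplets, analytical work includes the linear stability of circular orbits [5] and of rest states [6], energy balances for steady and periodic motion [7,8], and invariant measures under stochastic forcing [9]. These results leave open whether large oscillations can coexist with a linearly stable rest state.

Impact oscillators have a well-developed local theory. Grazing a rigid wall gives a square-root map with chaos and period adding [10,11], while a continuous contact force gives a $3/2$ power [12,13]. Kryzhevich [14] gave conditions for horseshoes near grazing in forced systems with rigid impacts. Hopf bifurcations on a switching surface have been unfolded for continuous planar systems [15] and for three-dimensional Filippov systems [16]. For compliant walls, the route from grazing to chaos has been studied mainly by experiment and computation [17,18].

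Mukherjee, Valani and Banerjee [19] joined these subjects by introducing the active soft-impact oscillator. They derived its Hopf curve and found chaos, multistability and wall-induced attractor switching numerically. They also noticed that chaotic bands move toward the Hopf curve as the wall stiffens.

Here we prove that every trajectory comes to rest on and below that curve. We then determine, up to constant factors, where chaos occurs just above it. The estimates hold for all initial conditions and are uniform as $A\to\infty$. To our knowledge, neither the exact global threshold nor a proof of chaos in this model was previously available. No numerical computation is used.

Section II sets out the model, and Sec. III proves global stability. Section IV treats the dynamics above threshold, and Sec. V discusses the results. Two technical lemmas are proved in the Appendix.

## II. Theoretical Model

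Write $x$ for the droplet position and $w=x_{\rm wall}>0$. The model of Ref. [19] is

$$
\begin{aligned}
\dot x&=X, & \dot X&=Y-X-kx-g,\\
\dot Y&=-Y/M+XZ,\qquad & \dot Z&=R-Z/M-XY,
\end{aligned}\tag{1}
$$

with wall force $g=kA(x-w)_+$, where $s_\pm=\max(\pm s,0)$. The positive parameters $M$, $R$ and $k$ are the memory, wave amplitude and spring constant. The potential is $V=kx^2/2+G$, with $G=kA(x-w)_+^2/2$. Set

$$
\mu=\frac1M,\quad \gamma=1+\mu,\quad \omega^2=\frac{k}{M+1},\quad R_H=\mu^2+\omega^2,\quad \varepsilon=R-R_H .
$$

All forward trajectories are bounded. Indeed, $\zeta=Z+iY$ obeys $d|\zeta|/dt\le R-\mu|\zeta|$, so $Y$ and $Z$ are bounded. The coercive function $X^2/2+V+xX/2+x^2/4$ has derivative $(X+x/2)Y-(X^2+xV')/2$, which is then negative for large $(x,X)$.

Section III covers the general stroboscopic model in $\mathbb R^d$. Let the waveform be $W(x)=\int\cos(\xi\cdot x)\,d\nu(\xi)$, with $\nu$ a finite positive measure. The wave modes

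$$
\zeta_\xi(t)=R\int_{-\infty}^t e^{i\xi\cdot[x(t)-x(s)]}e^{-\mu(t-s)}ds
$$

turn the memory equation into

$$
\begin{gathered}
\dot x=X,\qquad \dot X=Y-X-\nabla V,\qquad Y=\int\xi\,\mathrm{Im}\,\zeta_\xi\,d\nu,\\
\dot\zeta_\xi=R-\mu\zeta_\xi+i(\xi\cdot X)\zeta_\xi .
\end{gathered}\tag{2}
$$

We allow any bounded measurable initial $\zeta_\xi$. We assume that $V$ is $C^1$, that $V(0)=0$, and that for all $x$

$$
x\cdot\nabla V\ge k|x|^2,\qquad \int(\xi\cdot x)^2d\nu\le|x|^2 .\tag{3}
$$

The second condition normalizes $R$. Equation (1) is the case where $d=1$ and $\nu$ is a unit mass at $\xi=1$.

Unless stated otherwise, the positive constants $c,C$ and those implicit in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $M$ and $k$.

## III. Equilibrium Point and Global Stability Analysis

The rest state is $x=X=0$, $\zeta_\xi=MR$. We measure wave perturbations in $L^2(\nu)$.

**Theorem 1.** *Assume (3). If*

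$$
R\le R_H=\frac1{M^2}+\frac{k}{M+1},
$$

*the rest state of (2) is Lyapunov stable and attracts every solution. For (1), with any $A\ge0$ and $w>0$, this condition is also necessary.*

*Proof.* First let $R>\mu^2$. Put $B=MR$, $b=B-\mu>0$ and $\phi_\xi=e^{ib\,\xi\cdot x/B}$. Note that $\gamma b=k+(M+1)\varepsilon$. Define

$$
\begin{aligned}
E&=\tfrac12|X|^2+V, & \mathcal A&=\int|\zeta-B|^2d\nu,\\
\mathcal D&=\int|\zeta-B\phi|^2d\nu,\qquad & S(x)&=b^2|x|^2-B^2\!\int|\phi-1|^2d\nu .
\end{aligned}
$$

By (3) and the Cauchy–Schwarz inequality, $|Y|^2\le\mathcal A$. Also $S(x)>0$ for $x\ne0$, because $|e^{is}-1|<|s|$ for $s\neq0$. Direct differentiation gives

$$
\dot E=X\cdot Y-|X|^2,\qquad \dot{\mathcal A}=-2\mu\mathcal A+2B\,X\cdot Y .\tag{4}
$$

These are energy balances of the kind studied in Ref. [7]. The additional ingredient is $\mathcal D$.

The quantity $\psi=\zeta\bar\phi-B$ satisfies

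$$
\dot\psi=-\mu(\zeta-B)\bar\phi+i(\mu/B)(\xi\cdot X)(\psi+B).
$$

The polarization identity then yields

$$
M\frac{d|\psi|^2}{dt}=B^2|\phi-1|^2-|\zeta-B|^2-|\psi|^2+2(\xi\cdot X)\,\mathrm{Im}\,\psi .
$$

The last two terms sum to at most $(\xi\cdot X)^2$. Hence

$$
M\dot{\mathcal D}\le b^2|x|^2-S-\mathcal A+|X|^2.\tag{5}
$$

Our Lyapunov function is

$$
\mathcal L=2(b+\gamma)E+2b\,x\cdot X+(M+2)\mathcal D-\mathcal A .
$$

Combining (4), (5) and $\frac{d}{dt}(x\cdot X)=|X|^2+x\cdot(Y-X-\nabla V)$, we find

$$
\dot{\mathcal L}\le-2b\,(x\cdot\nabla V-\gamma b|x|^2)-|Y-X-bx|^2-(\mathcal A-|Y|^2)-(1+2\mu)S.\tag{6}
$$

The triangle inequality gives $|\sqrt{\mathcal A}-\sqrt{\mathcal D}|\le b|x|$, so $\mathcal A\le(M+1)\mathcal D+\gamma b^2|x|^2$. Therefore

$$
\mathcal L\ge\gamma|X|^2+\mathcal D+2(b+\gamma)V-(b+\gamma b^2)|x|^2 .
$$

Here $2V\ge k|x|^2$, and at $\varepsilon=0$ we have $(b+\gamma)k-b-\gamma b^2=(\gamma^2-1)b>0$. Thus, for small $|\varepsilon|$,

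$$
\mathcal L\asymp|X|^2+V+\mathcal A.\tag{7}
$$

At $R=R_H$, every term on the right of (6) is nonpositive. This gives stability, boundedness and $\int_0^\infty S(x)\,dt<\infty$. Since $x$ is bounded and Lipschitz in time, $x\to0$. Since $\dot X$ is bounded, $X\to0$. Then (4) gives $\mathcal A\to0$.

For $R<R_H$, replace $(R,\nu,\zeta)$ by $(R_H,\,R\nu/R_H,\,R_H\zeta/R)$. This preserves (2) and (3), and reduces the claim to the case just proved.

Finally, the characteristic polynomial of (1) at rest has the factor $r^3+\gamma r^2+(\omega^2-M\varepsilon)r+\gamma\omega^2$. By the Routh–Hurwitz criterion it has an unstable root when $\varepsilon>0$, as found in Ref. [19]. ∎

For $d=2$, twice the uniform probability measure on the unit circle gives $W=2J_0(|x|)$. In a harmonic well, its linearization produces the same cubic. The planar model with waveform $J_0$ is therefore globally stable for $R\le2R_H$ and linearly unstable beyond.

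## IV. Parameter-Space Analysis

### A. Dynamics in the $R$–$A$–$x_{\rm wall}$ parameter space

From now on we consider (1) with $A\ge1$ and small $\varepsilon>0$. Let

$$
T=\frac{2\pi}{\omega},\quad \kappa=\frac1{\gamma^2+\omega^2}<1,\quad \rho=e^{-\gamma T}<\lambda=e^{-\mu T},\quad
\ell=\frac{3\omega^2[\gamma\mu^2+(2+\mu)\omega^2]}{4(\mu^2+4\omega^2)} .
$$

We show in Sec. IV B that, without the wall, the Hopf cycle has maximum displacement $x_g$ with $x_g^2=\gamma\varepsilon/\ell+O(\varepsilon^2)$. It grazes the wall when $w=x_g$. Define

$$
\Theta=A^2(x_g^2-w^2).
$$

By *chaos* we mean positive topological entropy on a compact invariant set.

**Theorem 2.** *For every $M,k>0$ there are $\varepsilon_0,c_0,C_0,h_0>0$ such that the following holds for all $0<\varepsilon\le\varepsilon_0$, $A\ge1$ and $w>0$.*

*(a) If $\Theta\le c_0$, one periodic orbit attracts every trajectory outside the two-dimensional stable manifold of the rest state, and there is no chaos. For $w\ge x_g$ this orbit is the Hopf cycle. For $w<x_g$ it is exponentially stable and has one impact per period.*

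*(b) If $\Theta\ge C_0$, there is a compact invariant set on which a return map factors onto the full shift on two symbols. It contains infinitely many periodic orbits, and the flow on it has entropy at least $h_0$.*

**Corollary.** *Let $R_c(A)$ be the infimum of the values of $R$ at which (1) is chaotic for some $w>0$. For all large $A$,*

$$
cA^{-2}\le R_c(A)-R_H\le CA^{-2}.
$$

*Proof.* Theorem 1 excludes $\varepsilon\le0$. Since $x_g^2\asymp\varepsilon$, part (a) excludes $0<\varepsilon\le cA^{-2}$. Part (b) applies at $\varepsilon=CA^{-2}$, $w=x_g/2$. ∎

### B. Return map near grazing

Put $q=Y-X-M\omega^2x$, $z=MR-Z$ and $U=(x,X,q,z)$. Then (1) becomes

$$
\begin{aligned}
\dot x&=X, & \dot X&=-\omega^2x+q-g,\\
\dot q&=-\gamma q+g+(M\varepsilon-z)X,\qquad & \dot z&=-\mu z+X(X+q+M\omega^2x).
\end{aligned}\tag{8}
$$

We call the system with $g=0$ *free*. It is smooth and symmetric under $(x,X,q,z)\mapsto(-x,-X,-q,z)$. At $\varepsilon=0$ its eigenvalues at the origin are $\pm i\omega$, $-\gamma$ and $-\mu$. It therefore has a symmetric, parameter-dependent center manifold of any prescribed finite smoothness [20].

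This manifold meets $X=0$ in a curve $x=p$, $(q,z)=h(p)$, with $h(0)=0$ and $h'=O(\varepsilon+|p|)$. The return map on the curve is $p\mapsto p+\Gamma(p)$. By symmetry, $\Gamma(p)/p$ is a smooth function of $(p^2,\varepsilon)$.

To compute it, write $x-\kappa q=a\cos\varphi$ and $X+\gamma\kappa q=-\omega a\sin\varphi$. The free system gives exactly

$$
\dot a=-\kappa(M\varepsilon-z)X\left(\cos\varphi+\frac\gamma\omega\sin\varphi\right).
$$

On the center manifold, $\dot\varphi=\omega+O(\varepsilon+a^2)$, $q=O(\varepsilon a+a^3)$ and

$$
z=\frac{M\omega^2a^2}{2}\left[1-\mathrm{Re}\left(\frac{\mu-i\omega}{\mu+2i\omega}e^{2i\varphi}\right)\right]+O(\varepsilon a^2+a^4).
$$

Integration over one revolution yields

$$
\Gamma(p)=\tfrac12\kappa MT\,p\left[\gamma\varepsilon-\ell p^2+O\big((\varepsilon+p^2)^2\big)\right].\tag{9}
$$

Thus, for small $p>0$, the ratio $\Gamma(p)/p$ decreases and has a single zero $x_g$. Moreover $\Gamma(p)\asymp p(x_g^2-p^2)$ and $|\Gamma'|\lesssim\varepsilon+p^2$. The growth per revolution at the wall is

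$$
\eta=\Gamma(w)\asymp w\Theta/A^2\qquad(w<x_g),
$$

so $\eta\lesssim\varepsilon w$. For $w\ge x_g$ we put $\eta=0$.

Following the discontinuity-mapping method [10,13], we label each approach to the wall, or *passage*, by the peak that the free orbit would reach. If that peak is $(p,0,h(p)+v)$, reached at $t=0$, the label is $y=(p,v)$. Here $v=(v_1,v_2)$ carries the maximum norm.

Let $I=\int g\,dt$ be the impulse received during the passage, and let $P(y)=y'$ be the next label. Labels are coordinates on a cross-section lying before the wall, so $P$ is a continuous Poincaré map. Write $P_0$ for its free version. Set $\sigma=p-\kappa v_1$, $\delta=\varepsilon^{1/8}$, $\tau=\sqrt{(p-w)_+/p}$ and

$$
\mathcal R=\{0<p\le\delta,\ |v|\le\delta p,\ \tau\le\delta\}.
$$

The following lemmas are proved in the Appendix.

**Lemma 1.** *Every trajectory eventually satisfies $|U|\lesssim\sqrt\varepsilon$. Unless it tends to rest, it has arbitrarily late passages with $|v|\lesssim\sqrt\varepsilon\,p$ and $p-w\lesssim\varepsilon^{1/3}p$.*

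**Lemma 2.** *Let $y\in\mathcal R$.*

*(i) If $p\le w$, then $I=0$. Otherwise there is one contact, during which $|t|\lesssim\tau$ and $x-w\lesssim p\tau^2$, and*

$$
p\min(A\tau^3,\tau)\lesssim I\lesssim p\tau.\tag{10}
$$

*(ii) With an error $|\mathcal E|\lesssim\delta(|v|+I)$,*

$$
(\sigma',v_1',v_2')=\big(\sigma+\Gamma(p)-\kappa I,\ \rho(v_1+I),\ \lambda v_2\big)+\mathcal E.\tag{11}
$$

*The same holds for $P_0$, with $I=0$ and no restriction on $\tau$.*

*(iii) Let also $y_*\in\mathcal R$, and let $\Delta$ denote the difference between the two passages. Suppose $|\Delta p|\lesssim\delta p$ and $\tau,\tau_*\le\bar\tau\le\delta$, where $A\bar\tau\lesssim1$. Then $\Delta x(t)=\Delta p+O(\bar\tau|\Delta y|)$ during both contacts, and $J=\int|g-g_*|\,dt$ satisfies*

$$
J\lesssim A\bar\tau|\Delta y|,\qquad |\Delta\mathcal E|\lesssim\delta(|\Delta v|+J)+(|v_*|+I_*)|\Delta y|/p.\tag{12}
$$

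Near the wall, each revolution thus adds about $\eta$ to the amplitude, and each impact removes about $\kappa I$. The parameter $\Theta$ decides whether a penetration of size $\eta$ can undo the growth of many revolutions.

### C. Impact-induced period doubling and chaos

**Proposition.** *Fix $\Theta>0$ and let $\varepsilon\to0$. For small $\varepsilon$ there is a periodic orbit with one impact per period. Its nontrivial Floquet multipliers tend to $\lambda$ and the roots of*

$$
r^2-(1+\rho)\left[1-2(\Theta/\Theta_*)^{1/3}\right]r+\rho=0,\qquad
\Theta_*=\frac{4\omega^2\coth^3(\gamma T/2)}{3\kappa^3k^2MT\ell}.
$$

*For small $\varepsilon$ it is therefore stable if $\Theta<\Theta_*$, and has a multiplier below $-1$ if $\Theta>\Theta_*$.*

*Proof.* Let $s=(p-w)/\eta>0$ and $u=\kappa v/\eta$ range over a compact set. Constants in this proof may depend on that set and on $\Theta$.

We have $\tau\asymp1/A\to0$ and $g\lesssim Ap\tau^2=o(p)$, so $\ddot x=-\omega^2p(1+o(1))$ during contact. Up to factors $1+o(1)$, the contact lasts $2\sqrt2\,\tau/\omega$ and delivers the impulse $4\sqrt2\,kAp\tau^3/(3\omega)$. By (9),

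$$
\kappa I/\eta\to\beta s^{3/2},\qquad \beta^2=\frac{16\kappa^3k^2MT\ell}{9\omega^2}\,\Theta .
$$

The wall is crossed transversally, so $P$ is $C^1$ here. Lemma 2(iii) gives $dI=(2\sqrt2\,kA\tau/\omega)\,dp+o(|dy|)$ and $D\mathcal E=O(\delta)$. Hence $P$ converges in $C^1$ to

$$
s'=s+1-(1-\rho)(u_1+\beta s^{3/2}),\qquad u_1'=\rho(u_1+\beta s^{3/2}),\qquad u_2'=\lambda u_2 .
$$

This map has a fixed point with $\beta s^{3/2}=1$. There the $(s,u_1)$ block of the Jacobian has determinant $\rho$ and trace $1+\rho-\frac32(1-\rho)\beta^{2/3}$, which gives the stated quadratic. No multiplier equals $1$, so the fixed point persists. ∎

*Proof of Theorem 2(b).* We construct orbits that take either $N$ or $N+1$ revolutions between impacts, in any prescribed order. The argument is of the covering type [21].

Choose $N$ so that, for $n\in\{N,N+1\}$,

$$
n(1-\rho)\ge2,\qquad n\rho^{n-1}\le\frac1{12},\qquad \lambda^n\left[\frac12+\frac{n+1}{\kappa(1-\rho)}\right]\le\frac18 .\tag{13}
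$$

Consider the box $\mathcal B=\{0\le p-w\le\eta/4,\ |v|\le\eta/4\}\subset\mathcal R$. On it $I\lesssim\sqrt\varepsilon\,w$. For $y\in\mathcal B$ and $1\le j\le N+1$, write $(p^{(j)},v^{(j)})=P_0^{j-1}P(y)$. Iterating (11) and using $\Gamma'=O(\varepsilon)$ gives

$$
\begin{aligned}
p^{(j)}&=p+j\eta-\kappa(1-\rho^j)(v_1+I)+O(\delta)(\eta+I),\\
|v^{(j)}|&\le\lambda^j(|v|+I)+O(\delta)(\eta+I).
\end{aligned}\tag{14}
$$

*Stretching.* On the face $p=w$ we have $I=0$, so $p^{(n)}>w+\eta/4$. On the face $p=w+\eta/4$, (10) gives $I\gtrsim\eta\min(\sqrt\Theta,\varepsilon^{-1/2})$. Hence $p^{(n)}<w$ there, if $C_0$ is large and $\varepsilon_0$ is small.

*Admissibility.* Suppose $0\le p^{(n)}-w\le\eta/4$. Then (14) gives first $I=O(\eta)$, and then

$$
(n-\tfrac13)\eta\le\kappa(v_1+I)\le\frac{(n+1)\eta}{1-\rho}.
$$

Thus $I>0$, and (13) gives $|v^{(n)}|<\eta/4$. For $1\le j<n$,

$$
(p^{(j)}-w)/\eta\le\tfrac7{12}+j-n+n\rho^j+O(\delta).
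$$

The explicit part is convex in $j$. By (13) it is at most $-1/3$ at $j=1$ and $j=n-1$. So $p^{(j)}\le w-\eta/4$, the intermediate passages miss the wall, and $P_0^{n-1}P(y)=P^n(y)\in\mathcal B$.

*Periodic itineraries.* The Poincaré–Miranda theorem states that a continuous map from a box in $\mathbb R^m$ to $\mathbb R^m$ has a zero if each component has opposite weak signs on the corresponding pair of faces.

Given a word $n_1,\dots,n_r$ in $\{N,N+1\}$, take unknowns $y^i=(p^i,v^i)\in\mathcal B$, indexed cyclically. Let $\Pi$ be the nearest-point projection onto the square $|v|\le\eta/4$. Consider

$$
p^{(n_i)}(y^i)-p^{i+1}=0,\qquad v^{i+1}-\Pi\,v^{(n_i)}(y^i)=0 .
$$

Pair the first equation with $p^i$ and the second with $v^{i+1}$. The sign conditions follow from stretching and from the definition of $\Pi$, so a solution exists. By admissibility, $\Pi$ acts as the identity there. The solution is a periodic orbit of $P$ with the prescribed itinerary.

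*The invariant set.* Take all points of $\mathcal B$ with a two-sided orbit that returns to $\mathcal B$ after every $N$ or $N+1$ steps, with $p\le w-\eta/4$ in between. This set is compact and its itinerary map is continuous. The image is closed and contains every periodic sequence, so it is the full shift.

The return map therefore has entropy at least $\log2$. Its return times are below $2(N+1)T$. By the variational principle and Abramov's formula, which divides the entropy of the base by the mean return time [22], the flow has entropy at least $h_0=\log2/[2(N+1)T]$. ∎

### D. Basin structure and absence of attractor switching

*Proof of Theorem 2(a).* Let $\tau_0=K[\eta/(Aw)]^{1/3}$, where $K$ is a large constant. Then

$$
A\tau_0^3w=K^3\eta,\qquad \tau_0\lesssim K\varepsilon^{1/3},\qquad A\tau_0\lesssim Kc_0^{1/3}.
$$

We fix $K$ first. We then choose $c_0$ and $\varepsilon_0$ so that $\vartheta=\delta+A\tau_0$ is small.

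*Step 1: trapping.* Define $m=\sigma-w+\kappa|v|$, so that $p-w\le m\le p-w+2|v|$. The properties of $\Gamma$ give $\Gamma(p)\le2\eta+C\varepsilon(w-p)_+$ on $\mathcal R$. Since $\rho<\lambda<1$, (11) implies

$$
m'\le m+2\eta+C\varepsilon m_--c(|v|+I).\tag{15}
$$

Suppose $\eta>0$ and $m\ge\tau_0^2w/2$. Then either $p-w\ge\tau_0^2w/4$ or $|v|\ge\tau_0^2w/8$. By (10) and $A\tau_0\le1$, both alternatives give $|v|+I\gtrsim K^3\eta$. For large $K$ it follows that $m'\le m-\eta$.

If instead $m<\tau_0^2w/2$, then $m'\le m_++2\eta\le\tau_0^2w$. In all cases, including $\eta=0$, we have $m'\le\max(m,\tau_0^2w)$.

Take a trajectory that does not tend to rest, and start from a late passage supplied by Lemma 1. While the labels stay in $\mathcal R$, the bound $m\lesssim\varepsilon^{1/3}w$ persists. Hence $\tau\lesssim\varepsilon^{1/6}$, and

$$
|v'|/p'\le(\lambda+C\delta)|v|/p+C\varepsilon^{1/6}.
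$$

So $|v|/p\lesssim\varepsilon^{1/6}$ persists too, and $p\lesssim\sqrt\varepsilon$ by Lemma 1. These bounds are stronger than those defining $\mathcal R$. By induction the labels never leave $\mathcal R$.

*Step 2: the case $w\ge x_g$.* Here $\eta=0$. If $m\ge0$ at all passages, then $p\ge w/2$, and (15) gives $\sum(|v|+I)<\infty$. Otherwise $m$ stays negative from some passage on. Then $I=0$ and $|v|/p$ decays geometrically. In both cases $(|v|+I)/p$ is summable.

Since $\Gamma$ has the sign of $x_g-p$ and $|\Gamma|/p\lesssim\varepsilon|\ln(p/x_g)|$,

$$
|\ln(p'/x_g)|\le|\ln(p/x_g)|-\frac{|\Gamma(p)|}{2p}+C\,\frac{|v|+I}{p}.
$$

Summing shows that $\Gamma(p)/p\to0$. Thus $(p,v)\to(x_g,0)$.

*Step 3: a fixed point for $w<x_g$.* Choose $C_1$ with $\lambda(C_1+3/\kappa)\le C_1-1$. Consider the box $w\le p\le w(1+\tau_0^2)$, $|v|\le C_1\eta$.

On the face $p=w$ we have $\sigma'-\sigma>0$. On the opposite face $I\gtrsim K^3\eta$, so $\sigma'-\sigma<0$. The Poincaré–Miranda theorem gives a point with $\sigma'=\sigma$ and $v=\Pi v'$, where $\Pi$ now projects onto $|v|\le C_1\eta$.

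There $\kappa I\le3\eta$, so $|v'|<C_1\eta$ and $v'=v$. This is a fixed point $y_*$ with $p_*>w$. By (11), $|v_*|\lesssim I_*\asymp\Gamma(p_*)$.

*Step 4: convergence to $y_*$.* By Step 1, eventually $\tau\le\tau_0$. While $p\le w$, the ratio $|v|/p$ decays geometrically and $\ln(p'/p)\ge c\eta/w-C|v|/p$. Contacts therefore recur, and the total relative loss of $p$ between contacts is $O(\delta)$. So eventually $p=w(1+O(\delta))$, and Lemma 2(iii) applies to $y$ and $y_*$ with $\bar\tau=\tau_0$.

Use the norm $\|\Delta y\|=|\Delta\sigma|+\kappa|\Delta v|$. If $|\Delta v|>|\Delta p|/2$, then $J$, $\Delta\Gamma$ and $\Delta\mathcal E$ are all $O(\vartheta|\Delta v|)$. Equation (11) gives $\|\Delta y'\|\le\|\Delta y\|-c|\Delta v|$.

If $|\Delta v|\le|\Delta p|/2$, then $\Delta x=\Delta p\,(1+O(\tau_0))$ during contact. Thus $\Delta\sigma$ and $g-g_*$ have the sign of $\Delta p$, and $|\Delta I|=J$. Wherever $g_*>0$,

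$$
|g-g_*|\ge g_*\min\left(1,\frac{|\Delta x|}{x_*-w}\right)\gtrsim g_*\frac{|\Delta p|}{\delta p}.
$$

Integrating gives $I_*|\Delta p|/p\lesssim\delta J$. By (12), $|\Delta\mathcal E|\lesssim\delta(|\Delta v|+J)$. Because $\Gamma(p)/p$ decreases, we also have

$$
\mathrm{sgn}(\Delta p)\,\Delta\Gamma\le\Gamma(p_*)|\Delta p|/p_*\lesssim\delta J .
$$

The increment of $\Delta\sigma$ is $O(\vartheta|\Delta p|)$, so it cannot reverse the sign of $\Delta\sigma$. Consequently

$$
\|\Delta y'\|\le\|\Delta y\|-\kappa(1-\rho)J-\kappa(1-\lambda)|\Delta v|+C\delta(J+|\Delta v|).
$$

In both cases $\|\Delta y'\|\le(1-cI_*/w)\|\Delta y\|$. This proves convergence and exponential stability.

The remaining trajectories tend to rest. They form the two-dimensional stable manifold of that hyperbolic equilibrium. Every ergodic invariant probability measure is therefore carried by the equilibrium or the cycle, and the variational principle gives zero entropy. ∎

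## V. Discussion and Conclusion

The curve $R=1/M^2+k/(M+1)$ is the exact boundary for sustained motion of the active soft-impact oscillator. No wall can create a second attractor on or below it.

Just above the curve, grazing a compliant wall does not by itself cause chaos. For $Ax_g\gg1$, the wall must move a further distance of order $1/(A^2x_g)$ past grazing, and a distance of that order suffices.

These results make precise the observation of Ref. [19] that stiff walls bring chaos closer to the Hopf curve. If the wall position may be chosen, the gap closes like $A^{-2}$. If it is fixed, a gap remains even as $A\to\infty$, because $\Theta\le0$ until $x_g$ reaches $x_{\rm wall}$. Near threshold, attractor switching is also impossible when $\Theta\le c_0$, since there is only one attractor.

Theorem 2 has three limitations. We have not computed its constants, and between $c_0$ and $C_0$ we determine only the stability of the one-impact orbit. We do not claim that the horseshoe is an attractor. Finally, the theorem does not cover the simulations of Ref. [19] far above threshold, such as those at $M=10$, $R=k=1$.

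## Appendix: Analytical Details

### 1. Proof of Lemma 1

For (1) we have $\mathcal A-Y^2=z^2$ and $Y-X-bx=q-M\varepsilon x$. Equations (6) and (7) become

$$
\dot{\mathcal L}\le C\varepsilon\mathcal L-c(xg+q^2+z^2),\qquad \mathcal L\asymp|U|^2+G.
$$

Note also that $0\le2G\le xg$.

Let $\Omega\ne\{0\}$ be the forward limit set of a trajectory, and put $\alpha^2=\max_\Omega\mathcal L$. Take a complete orbit in $\Omega$ attaining this maximum at $t=0$. For every $t_0>0$,

$$
\int_{-t_0}^0(xg+q^2+z^2)\,dt\lesssim\varepsilon t_0\alpha^2,\qquad
\mathcal L\ge(1-C\varepsilon t_0)\alpha^2\ \text{ on }[-t_0,0].\tag{A1}
$$

The $z$ equation gives $|z|\lesssim\alpha^2$ on $\Omega$. Integrate the identities

$$
\frac{d}{dt}(z-E)=X^2-\mu z,\qquad \frac{d}{dt}(xX)=X^2-\omega^2x^2-xg+xq
$$

over $[-t_0,0]$. With (A1), the first gives $\int X^2\lesssim\alpha^2+t_0\sqrt\varepsilon\,\alpha$. The second gives $\int x^2\lesssim\alpha^2+\int(X^2+q^2)$. Hence

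$$
t_0(1-C\varepsilon t_0)\alpha^2\le\int_{-t_0}^0\mathcal L\,dt\le C\left(\alpha^2+t_0\sqrt\varepsilon\,\alpha+\varepsilon t_0\alpha^2\right).
$$

Taking $t_0=4C$ and $\varepsilon$ small yields $\alpha\lesssim\sqrt\varepsilon$. This proves the first claim.

Now take $t_0=2T+2$. By (A1), there are times $t_1\in[-t_0,-t_0+1]$ and $t_2\in[-1,0]$ at which $q^2+z^2+G\lesssim\varepsilon\alpha^2$. Integrating the $q$ equation between them gives

$$
\int_{t_1}^{t_2}g\,dt\lesssim\sqrt\varepsilon\,\alpha.\tag{A2}
$$

Since $g\ge0$, variation of constants in (8) shows that, on $[t_1,t_2]$,

$$
U=a\big(\cos(\omega t+\varphi_0),\,-\omega\sin(\omega t+\varphi_0),\,0,\,0\big)+O(\sqrt\varepsilon\,\alpha).
$$

Here $a\asymp\alpha$, because $\mathcal L(t_1)\ge\alpha^2/2$.

Suppose $a-w=sa$ with $s\ge\varepsilon^{1/3}$. Then $x-w\ge sa/2$ for a time $\gtrsim\sqrt s$, so $\int g\gtrsim As^{3/2}a$. Since $A\ge1$, (A2) forces $s\lesssim\varepsilon^{1/3}$. Thus $a-w\lesssim\varepsilon^{1/3}a$ in every case.

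The free continuation from a trough in $[t_1,t_2]$ has a label with $p=a(1+O(\sqrt\varepsilon))$ and $|v|\lesssim\sqrt\varepsilon\,p$. The original trajectory passes arbitrarily close to this trough at arbitrarily late times, which proves the second claim. ∎

### 2. Proof of Lemma 2

After $U$ is rescaled by $p$, the free vector field is $O(\delta)$-close, with derivatives, to its linear part at $\varepsilon=0$. In particular, on bounded time intervals the free orbit is

$$
U^0=p(\cos\omega t,-\omega\sin\omega t,0,0)+O(\delta p).
$$

*(i)* For $|t|\le T/8$ we have $\ddot x^0\asymp-p$, so $p-x^0\asymp pt^2$. For the rest of the passage $x^0<w$. Hence $I=0$ if $p\le w$. If $p>w$, contact begins at a time $\asymp-\tau$ with speed $\asymp p\tau$.

As long as the contact continues and $U/p$ stays in a small fixed neighborhood of $(1,0,0,0)$, we have $\ddot x\le-\omega^2p/2$. This lasts a time $O(\tau)$, during which $x-w\lesssim p\tau^2$. The identity

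$$
\frac d{dt}\left(\tfrac12X^2+G\right)=X(q-\omega^2x)
$$

gives $|X|\lesssim p\tau$. Integrating the $X$ equation gives $\int g\lesssim p\tau$, and then $q,z=O(\delta p)$. So $U/p$ stays within $O(\delta)$ of $(1,0,0,0)$, and these bounds hold for the whole contact. The droplet leaves with $X<0$ and follows a nearly harmonic free orbit, with no further contact before the next trough.

For the lower bound, Gronwall's inequality gives $|U-U^0|\lesssim I$. Thus $|x-x^0|\lesssim\tau I$ for $|t|\lesssim\tau$. Also $x^0-w\ge p\tau^2/2$ on an interval of length $\asymp\tau$. Either $\tau I\gtrsim p\tau^2$, or $x-w\ge p\tau^2/4$ on that interval and $I\gtrsim Ap\tau^3$. This proves (10).

*(ii)* On the cone $|(X,q,z)|\lesssim\delta x$, with $x\asymp p$, let $\Phi(U)$ be the label of the free orbit through $U$ one revolution after the nearby peak. This function is constant along free orbits in the cone.

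The linear flow conserves $(x-\kappa q)^2+(X+\gamma\kappa q)^2/\omega^2$. In time $T$ it multiplies $q$ by $\rho$ and $z$ by $\lambda$. Rescaling therefore gives, in the coordinates $(\sigma,v_1,v_2)$,

$$
D\Phi=(dx-\kappa\,dq,\ \rho\,dq,\ \lambda\,dz)+O(\delta),\qquad |D^2\Phi|\lesssim1/p .
$$

The wall adds $g\mathbf n$ to the vector field, with $\mathbf n=(0,-1,1,0)$. Hence

$$
P(y)=P_0(y)+\int g\,D\Phi(U)\,\mathbf n\,dt .
$$

The map $P_0$ sends $(p,0)$ to $(p+\Gamma(p),0)$. Expanding it in $v$, we obtain (11) with

$$
\mathcal E=Q_1(y)v+\int g\,Q_2(U)\,dt,\qquad |Q_i|\lesssim\delta,\quad |DQ_i|\lesssim1/p.\tag{A3}
$$

This proves (ii).

*(iii)* Both contacts lie in a window $|t|\le C\bar\tau$, before which both orbits are free. Gronwall's inequality gives $|\Delta U|\lesssim|\Delta y|+J$. The free positions differ by $\Delta p$ at $t=0$, so throughout the window

$$
\Delta x=\Delta p+O\big(\bar\tau(|\Delta y|+J)\big).
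$$

Since $|g-g_*|\le kA|\Delta x|$, we get $J\lesssim A\bar\tau(|\Delta y|+\bar\tau J)$. The last term can be absorbed because $A\bar\tau^2\lesssim\delta$. This gives the claims for $J$ and $\Delta x$.

Finally, (A3) gives

$$
\Delta\mathcal E=Q_1(y)\Delta v+(\Delta Q_1)v_*+\int(g-g_*)Q_2(U)\,dt+\int g_*\,\Delta Q_2\,dt .
$$

The bounds in (A3), with $|\Delta U|\lesssim|\Delta y|$, yield the second estimate in (12). ∎
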